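\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frtg}{{\tilde{\mathfrak g}}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\frc}{{\mathfrak c}}
\newcommand{\frd}{{\mathfrak d}}
\newcommand{\bil}{{\mathrm b}}
\newcommand{\sg}[2]{(-1)^{\lvert #1\rvert\lvert #2\rvert}}
\DeclareMathOperator{\tri}{\mathfrak{tri}}
\DeclareMathOperator{\frosp}{\mathfrak{osp}}
\DeclareMathOperator{\frsl}{\mathfrak{sl}}
\DeclareMathOperator{\frsp}{\mathfrak{sp}}
\DeclareMathOperator{\der}{\mathfrak{der}}
\DeclareMathOperator{\End}{End}
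\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[The extended Magic Square from one bracket]{Recognizing the
extended Freudenthal Magic Square from one bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cunha and Elduque identified the two new rows of the extended
Freudenthal Magic Square in characteristic $3$ with the Lie
superalgebras of the orthogonal and symplectic triple systems attached
to degree three Jordan algebras. A short proof is given, common to
both rows, in which only one type of bracket is compared. It does not
distinguish cases by dimension, and it works over any field of
characteristic $3$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CE1}, Cunha and Elduque attached a Lie superalgebra
$\frg(S',S)$ to any two symmetric composition superalgebras. Ordinary
algebras give Freudenthal's Magic Square, and in characteristic $3$
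the superalgebras $S_{1,2}$ and $S_{4,2}$ add two rows to it. Earlier,
Elduque \cite{EldNew} had obtained simple Lie superalgebras in this
characteristic from an orthogonal triple system $T_J^o$ and a
symplectic triple system $T_J^s$, where $J=H_3(C)$ is the Jordan
algebra of hermitian matrices over a Hurwitz algebra $C$.

The main result of \cite{CE2} is that these constructions agree. If
$S$ is the para-Hurwitz algebra of $C$, then
\begin{equation}\label{eq:main}
\frg(S_{1,2},S)\cong\frg(T_J^o,\der J),\qquad
\frg(S_{4,2},S)\cong\frtg(T_J^s,\der T_J^s).
\end{equation}
The first isomorphism, which also holds if $C$ is a superalgebra, is
proved there by comparing every type of bracket, first for a
subalgebra isomorphic to $\der J$ and then for the rest. The second is
proved over algebraically closed fields by another method. The models
in \cite{CE1,EldII} are inspected for each of the four dimensions of
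$C$, and the derivations of $\frsp_6$, $\mathfrak{psl}_6$,
$\mathfrak{so}_{12}$ and $\mathfrak e_7$ are used to find
$\der T_J^s$. More recently, these superalgebras have been obtained
from exceptional Lie algebras by semisimplification of tensor
categories \cite{Kan,DES,CE3,Smet}. To reach \eqref{eq:main} in that
way, one must still match two models of a Lie algebra, along with the
operators used to semisimplify them.

Here both isomorphisms will be deduced from one observation. The
superalgebra $\frg(S',S)$ contains three copies of $S'\otimes S$, and
the bracket between two \emph{different} copies determines the
subalgebra that they generate. So this is the only bracket that has to
be found on the right hand sides of \eqref{eq:main}. In the orthogonal
case it is part of the definition, and in the symplectic case it is
the multiplication table of a six dimensional superalgebra. No models
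of triality superalgebras, root systems or classifications are needed,
and the ground field need not be algebraically closed. We take as
known that the constructions of \cite{CE1,EldNew} give Lie
superalgebras, that $H_3(C)$ is a Jordan superalgebra, and the
standard identities \eqref{eq:cubic} and \eqref{eq:V}. No result of
\cite{CE2} is assumed.

The ingredients have classical antecedents. That such a bracket
controls the others is the principle behind the Steinberg unitary Lie
algebras of Allison and Faulkner \cite{AF}; see also \cite{EO1}. In
characteristic $\ne2,3$, a tensor product of composition algebras was
located inside the Tits construction by Barton and Sudbery \cite{BS}
and by Elduque and Okubo \cite[\S6]{EO2}, and this is the earlier
argument closest to ours. The Tits construction divides by $3$, but
its formula for the bracket in question does not, and we show that
both triple systems satisfy that formula.

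\smallskip

Section 2 recalls the extended square and proves the uniqueness lemma.
Section 3 turns the lemma into a criterion stated in terms of $J$.
Sections 4 and 5 apply the criterion to the orthogonal and the
symplectic triple systems, and Section 6 passes to the simple Lie
superalgebras of \cite{EldNew}.

\section{The extended Magic Square and its frames}

The ground field $k$ has characteristic $\ne2$, superalgebras are
finite dimensional, elements that occur in a sign are homogeneous, and
the indices $i,j$ run over $0,1,2$ modulo $3$.

Let $C$ be a Hurwitz (that is, unital composition) superalgebra
\cite{EO0}, and let $\bil$ be the polar form of its norm. This form is
nondegenerate and $\bil(1,1)=2$, so $C=k1\oplus C^0$ with
$C^0=1^\perp$. The standard superinvolution $x\mapsto\bar x$ fixes $1$
and is $-1$ on $C^0$. The \emph{para-Hurwitz superalgebra} $\bar C$ is
$C$ with the product $x\bullet y=\bar x\bar y$.

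Fix a two dimensional odd space $V$ with a nonzero alternating form
$\langle.\vert.\rangle$. In characteristic $3$ there are two Hurwitz
superalgebras with odd part $V$ \cite{She,EO0}:
\begin{equation}\label{eq:B}
\begin{aligned}
B(1,2)&=k1\oplus V,& u\cdot v&=\langle u\vert v\rangle1;\\
B(4,2)&=\End(V)\oplus V,\quad& u\cdot v&=\langle.\vert u\rangle v,
 \qquad u\cdot f=f(u)=\bar f\cdot u.
\end{aligned}
\end{equation}
Here $u,v\in V$ and $f\in\End(V)$. The product in $\End(V)$ is
composition and its norm is the determinant, and
$\bil(u,v)=\langle u\vert v\rangle$ in both cases. The para-Hurwitz
superalgebras of $k$, $B(1,2)$ and $B(4,2)$ are called $S_1$,
$S_{1,2}$ and $S_{4,2}$. \emph{The letter $B$ will always denote one
of $k$, $B(1,2)$ or $B(4,2)$.}

For a para-Hurwitz superalgebra $S$, the Lie superalgebra $\tri(S)$ is
spanned by the homogeneous triples $d=(d_0,d_1,d_2)\in\frosp(S)^3$
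with
\[
d_0(x\bullet y)=d_1(x)\bullet y+\sg dx x\bullet d_2(y).
\]
It is stable under $\theta:(d_0,d_1,d_2)\mapsto(d_2,d_0,d_1)$, and it
contains the triples
\[
t_{x,y}=\bigl(\sigma_{x,y},\ \tfrac12\bil(x,y)1-r_xl_y,\
 \tfrac12\bil(x,y)1-l_xr_y\bigr).
\]
In this formula $l_x(z)=x\bullet z$ and $r_x(z)=\sg xz z\bullet x$,
while the operators
$\sigma_{x,y}(z)=\sg yz\bil(x,z)y-\sg xy\sg xz\bil(y,z)x$ span
$\frosp(S)$. Observe that $t_{1,1}=0$.

Given two para-Hurwitz superalgebras, let $A=S'\otimes S$, with
product $(p\otimes a)\bullet(q\otimes b)=
\sg aq(p\bullet q)\otimes(a\bullet b)$. By \cite[\S3]{CE1},
\[
\frg(S',S)=\bigl(\tri(S')\oplus\tri(S)\bigr)\oplus
 \iota_0(A)\oplus\iota_1(A)\oplus\iota_2(A)
\]
is a Lie superalgebra, symmetric in $S'$ and $S$. The first summand is
a subalgebra, its element $d'+d$ acts on the copy $\iota_i(A)$ of $A$
as $d'_i\otimes1+1\otimes d_i$, and
\begin{align}
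[\iota_i(x),\iota_{i+1}(y)]&=\iota_{i+2}(x\bullet y),\label{eq:frame}\\
[\iota_i(p\otimes a),\iota_i(q\otimes b)]&=
 \sg aq\bigl(\bil(a,b)\theta^i(t_{p,q})+\bil(p,q)\theta^i(t_{a,b})\bigr).
 \label{eq:same}
\end{align}

\smallskip

From now on \emph{graded} means graded over $\bZ_2\times\bZ_2$,
compatibly with parity. The neutral component of a graded space $\frh$
is written $\frh_*$, and the other three are $\frh_0,\frh_1,\frh_2$.
The four summands above make $\frg(S',S)$ graded.

\begin{definition}
Let $A$ be a superalgebra with $A\bullet A=A$. An \emph{$A$-frame} in
a graded Lie superalgebra $\frh$ is a triple of injective even linear
maps $\iota_i:A\to\frh_i$ that satisfy \eqref{eq:frame}. Its
\emph{core} is the subalgebra generated by the three images. The frame
is \emph{faithful} if no nonzero element of $\frh_*$ centralizes the
core.
\end{definition}

The next proof uses the diagonal subalgebra argument known from the
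isomorphism theorem for semisimple Lie algebras \cite[\S14.2]{Hum}.

\begin{lemma}\label{le:unique}
Let $(\iota_i)$ and $(\phi_i)$ be faithful $A$-frames in $\frg$ and
$\frh$. Let $\frd$ be a common subsuperspace of $\frg_*$ and $\frh_*$
whose elements preserve $\iota_i(A)$ and $\phi_i(A)$ and act on both
through the same endomorphism of $A$, for each $i$. If each of $\frg$
and $\frh$ is the sum of $\frd$ and its core, then there is an
isomorphism $\frg\to\frh$ that fixes $\frd$ pointwise and takes
$\iota_i(x)$ to $\phi_i(x)$.
\end{lemma}

\begin{proof}
In $\frg\oplus\frh$ let $P_i=\{(\iota_i(x),\phi_i(x)):x\in A\}$, so
that $[P_i,P_{i+1}]=P_{i+2}$. Let $P_*$ consist of the elements of
$\frg_*\oplus\frh_*$ that normalize $P_0$, $P_1$ and $P_2$. By the
Jacobi identity, $[P_i,P_i]$ normalizes $P_{i+1}$ and $P_{i+2}$, and
hence also their bracket $P_i$. Therefore
$P=P_*\oplus P_0\oplus P_1\oplus P_2$ is a graded subalgebra, and it
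contains $(d,d)$ for every $d\in\frd$.

The projection $P\to\frg$ is onto, since its image contains $\frd$ and
the core. It is graded, and injective on each $P_i$. If
$(0,z)\in P_*$, then $[(0,z),P_i]\subseteq P_i\cap(0\oplus\frh)=0$, so
$z=0$ by faithfulness. Thus $P\to\frg$ is an isomorphism, and by
symmetry so is $P\to\frh$.
\end{proof}

We shall take $\frd=\tri(S)$. The second assertion below also follows
from \cite[Corollaries 2.12 and 2.23]{CE1}.

\begin{lemma}\label{le:standard}
The frame $(\iota_i)$ of $\frg(\bar B,S)$ is faithful, and its core
contains $\tri(\bar B)$.
\end{lemma}

\begin{proof}
If $d'_i\otimes1+1\otimes d_i=0$, then $d'_i$ and $d_i$ are scalars,
and being orthosymplectic they vanish. So the frame is faithful.

The core contains $[\iota_0(p\otimes1),\iota_0(q\otimes1)]=2t_{p,q}$,
and the $\sigma_{p,q}$ span $\frosp(B)$. It remains to see that a
homogeneous triple $d=(0,d_1,d_2)\in\tri(\bar B)$ is zero. With
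$f_j(x)=\overline{d_j(\bar x)}$ we have $f_1(x)y+\sg dx xf_2(y)=0$ in
$B$. Put $c=f_2(1)$, which lies in $B^0$ because $d_2\in\frosp(B)$.
Taking $y=1$ and then $x=1$ gives $f_1(x)=-\sg dx xc$ and $f_2(y)=cy$.
Hence $(xc)y=x(cy)$ for all $x,y$, and we must show that $c=0$.

For $B=k$ this is clear. In $B(1,2)$, take $x=y\in V$ to get
$2\langle x\vert c\rangle x=0$. In $B(4,2)$ we have, for
$f,g\in\End(V)$ and $u\in V$,
\[
(u\cdot f)\cdot g-u\cdot(fg)=[g,f](u)
 =(\bar f\cdot u)\cdot g-\bar f\cdot(u\cdot g).
\]
So an even $c$ is a scalar of trace zero, and an odd $c$ is killed by
$\frsl(V)$. In all cases $c=0$.
\end{proof}

\section{Hermitian matrices and their derivations}

Let $C$ be a Hurwitz superalgebra, let $S=\bar C$, and let $J=H_3(C)$
be the Jordan superalgebra of hermitian $3\times3$ matrices over $C$
\cite{She}. In terms of matrix units, put $e_i=e_{ii}$,
$\iota_i(a)=2(\bar a\,e_{i+1,i+2}+a\,e_{i+2,i+1})$ and
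$J_i=\iota_i(S)$. The $e_i$ are orthogonal idempotents with sum $1$,
and
\begin{equation}\label{eq:J}
\begin{gathered}
e_i\circ\iota_i(a)=0,\qquad
e_j\circ\iota_i(a)=\tfrac12\iota_i(a)\quad(j\ne i),\\
\iota_i(a)\circ\iota_{i+1}(b)=\iota_{i+2}(a\bullet b),\qquad
\iota_i(a)\circ\iota_i(b)=2\bil(a,b)(e_{i+1}+e_{i+2}).
\end{gathered}
\end{equation}
So $J$ is graded, with the diagonal as neutral component, and $\der J$
inherits a grading. Let $L_x$ denote multiplication by $x$. The
operators $[L_x,L_y]$ are derivations, and for $x\in J_i$ we put
\[
D_x=2[L_x,L_{e_{i+1}}]\in(\der J)_i.
\]
By \eqref{eq:J}, $D_x$ takes $e_i,e_{i+1},e_{i+2}$ to
$0,\frac12x,-\frac12x$, and
\begin{equation}\label{eq:Ddiag}
D_{\iota_i(a)}\bigl(\iota_i(b)\bigr)=2\bil(a,b)(e_{i+2}-e_{i+1}).
\end{equation}
The following description of $\der J$ comes from the usual Peirce
argument, as in \cite[\S3]{CE2}.

\begin{lemma}\label{le:derJ}
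The action $d(e_i)=0$, $d(\iota_i(a))=\iota_i(d_i(a))$ identifies
$\tri(S)$ with $(\der J)_*$. The map $J_i\to(\der J)_i$,
$x\mapsto D_x$, is bijective. For $x\in J_i$ and $y\in J_{i+1}$,
\begin{equation}\label{eq:D}
D_x(y)=-x\circ y,\quad D_y(x)=y\circ x,\quad
[D_x,D_y]=[L_x,L_y]=D_{x\circ y}.
\end{equation}
\end{lemma}

\begin{proof}
A derivation $d$ satisfies $d(e_j)=2e_j\circ d(e_j)$, so
$d(e_j)\in J_{j+1}\oplus J_{j+2}$. If $d$ is neutral, it therefore
kills each $e_j$, and the Leibniz rule for the second line of
\eqref{eq:J} is the definition of $\tri(S)$. If $d\in(\der J)_i$, then
$d(e_i)=0$ and $x=2d(e_{i+1})\in J_i$. Now $d-D_x$ kills $e_i$,
$e_{i+1}$ and $1$, so it preserves the joint eigenspaces of the
$L_{e_j}$. It is thus neutral as well as of degree $i$, and $d=D_x$.

The first two formulas in \eqref{eq:D} are read from \eqref{eq:J}. The
three derivations in the last one lie in $(\der J)_{i+2}$ and take
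$e_i$ to $\frac12x\circ y$, so they are equal.
\end{proof}

Let $t$ be the trace of $J$, let $t(x,y)=t(x\circ y)$, and let
$J^0=\ker t$. By Lemma \ref{le:derJ} and \eqref{eq:Ddiag}, every
derivation takes values in $J^0$, and hence leaves $t(.,.)$ invariant.

Here is the criterion. Its second condition is the part of Tits'
formula that involves no division by $3$.

\begin{proposition}\label{pr:criterion}
Let $\frh$ be a graded Lie superalgebra that contains $\der J$ as a
graded subalgebra. Let $B^0\times J^0\to\frh$,
$(p,x)\mapsto p\diamond x$, be an even bilinear map with
$B^0\diamond J_i\subseteq\frh_i$, and extend it to $B\times J_i$ by
$1\diamond x=D_x$. Let $\frc$ be the subalgebra generated by the
spaces $B\diamond J_i$. Assume that, for $p,q\in B^0$:
\begin{enumerate}
\item $[d,p\diamond x]=\sg dp\,p\diamond d(x)$ for $d\in\der J$ and
$x\in J^0$;
\item $[p\diamond x,q\diamond y]=\sg xq(pq)\diamond(x\circ y)$ for
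$x\in J_i$ and $y\in J_{i+1}$;
\item the induced maps $B\otimes J_i\to\frh$ are injective,
$\frh=\frc+\der J$, and no nonzero element of $\frh_*$ centralizes
$\frc$.
\end{enumerate}
Then there is an isomorphism $\frg(\bar B,S)\to\frh$ that is the
identity on $\tri(S)$ and takes $\iota_i(p\otimes a)$ to
$p\diamond\iota_i(a)$.
\end{proposition}

\begin{proof}
For $x\in J_i$, $y\in J_{i+1}$ and all $p,q\in B$ we have
\[
[p\diamond x,q\diamond y]=\sg xq(\bar p\bar q)\diamond(x\circ y).
\]
Indeed, this is (ii) if $p,q\in B^0$, and it follows from (i) and
\eqref{eq:D} if $p$ or $q$ is $1$. By (iii), the maps
$\phi_i(p\otimes a)=p\diamond\iota_i(a)$ then form a faithful frame.
Its core $\frc$ contains every $D_x$, so $\frh=\frc+\tri(S)$. An
element $d\in\tri(S)$ acts on $\phi_i(\bar B\otimes S)$ as
$1\otimes d_i$, by (i) and because $[d,D_x]=D_{d(x)}$. Now apply
Lemmas \ref{le:unique} and \ref{le:standard}.
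\end{proof}

For $B=k$ and $\frh=\der J$ the first two conditions are empty, and
the third follows from Lemma \ref{le:derJ} and $[d,D_x]=D_{d(x)}$.
This recovers the description of the first row in \cite[\S3]{CE2}.

\begin{corollary}
The Lie superalgebras $\frg(S_1,S)$ and $\der J$ are isomorphic.
\end{corollary}

\section{The orthogonal triple systems}

\emph{From now on $k$ has characteristic $3$}, so $2=\frac12=-1$ and
$t(1)=0$. We keep the notation of Section 3. On $T_J^o=J^0/k1$, with
$\hat x$ the class of $x$, define
\[
(\hat x\vert\hat y)=t(x,y),\qquad
[\hat x\hat y\hat z]=\widehat{[L_x,L_y](z)}.
\]
By Lemma \ref{le:derJ}, $\der J$ acts faithfully on $T_J^o$. The
superalgebra attached to these data in \cite{EldNew,CE2} is
\[
\frg(J)=\frg(T_J^o,\der J)=
 \bigl(\frsp(V)\oplus\der J\bigr)\oplus(V\otimes T_J^o).
\]
The first summand is a direct sum of Lie superalgebras, and for
$s\in\frsp(V)$, $d\in\der J$, $u,v\in V$ and $x,y\in J^0$,
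\begin{equation}\label{eq:gJ}
\begin{gathered}
[s,u\otimes\hat x]=s(u)\otimes\hat x,\qquad
[d,u\otimes\hat x]=(-1)^{\lvert d\rvert}u\otimes\widehat{d(x)},\\
[u\otimes\hat x,v\otimes\hat y]=(-1)^{\lvert x\rvert}
 \bigl(-t(x,y)\gamma_{u,v}+\langle u\vert v\rangle[L_x,L_y]\bigr),
\end{gathered}
\end{equation}
where the operators
$\gamma_{u,v}=\langle u\vert.\rangle v+\langle v\vert.\rangle u$ span
$\frsp(V)$.

If $C$ is an algebra, the next lemma is known
\cite[Theorem 4.5 and Examples 4.20]{EldNew}. The argument there,
which starts from the cubic equation, extends to superalgebras.

\begin{lemma}\label{le:Lie}
The superalgebra $\frg(J)$ satisfies the Jacobi identity.
\end{lemma}

\begin{proof}
The bracket is invariant under $\frsp(V)\oplus\der J$, so only three
elements of $V\otimes T_J^o$ need attention. Pass to Grassmann
envelopes, giving each odd argument its own Grassmann generator, so
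that the parity signs disappear. The envelope of $C$ is an alternative
algebra with scalar involution. Hermitian $3\times3$ matrices over
such an algebra satisfy
\begin{equation}\label{eq:cubic}
y^3-t(y)y^2+\tfrac12\bigl(t(y)^2-t(y,y)\bigr)y-n(y)1=0
\end{equation}
for a cubic form $n$ \cite[II.4.2, II.4.4]{McC}. For $t(y)=0$ this
says that $y^3\equiv-t(y,y)y$ modulo scalars. Linearizing gives, in
the envelope of $T_J^o$,
\begin{equation}\label{eq:OTS}
[xyy]=(x\vert y)y-(y\vert y)x.
\end{equation}
Hence $\Theta(x,y,z)=[xyz]+(y\vert z)x-(z\vert x)y$ is alternating.
Collecting terms in \eqref{eq:gJ},
\[
\sum_{\text{cyclic}}[[u\otimes x,v\otimes y],w\otimes z]
=\Bigl(\sum_{\text{cyclic}}\langle u\vert v\rangle w\Bigr)
 \otimes\Theta(x,y,z),
\]
and the sum on the right is zero because $\dim V=2$.
\end{proof}

\begin{theorem}\label{th:orthogonal}
Let $C$ be a Hurwitz superalgebra over a field of characteristic $3$,
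let $S=\bar C$ and let $J=H_3(C)$. There is an isomorphism
$\frg(S_{1,2},S)\to\frg(J)$ that is the identity on $\tri(S)$ and
satisfies
\[
\iota_i(1\otimes a)\mapsto D_{\iota_i(a)},\qquad
\iota_i(u\otimes a)\mapsto u\otimes\widehat{\iota_i(a)}
\qquad(u\in V,\ a\in S).
\]
\end{theorem}

\begin{proof}
Grade $\frg(J)$ by means of $J$, with $V$ and $\frsp(V)$ neutral.
Apply Proposition \ref{pr:criterion} with $B=B(1,2)$ and
$u\diamond x=u\otimes\hat x$. Conditions (i) and (ii) are contained in
\eqref{eq:gJ}, since $t(x,y)=0$ and $[L_x,L_y]=D_{x\circ y}$ for
$x\in J_i$ and $y\in J_{i+1}$.

In (iii), injectivity is clear. For $x=\iota_0(1)$ we have
$t(x,x)=-1$, so
\[
[u\diamond x,v\diamond x]=\gamma_{u,v},\qquad
[D_x,u\diamond x]=u\otimes\widehat{e_2-e_1}.
\]
Hence $\frc$ contains $\frsp(V)$ and $V\otimes T_J^o$. An element that
centralizes $\frsp(V)$ lies in $\der J$, and it is zero if it also
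centralizes $V\otimes T_J^o$.
\end{proof}

\begin{remark}
The triple product of $T_J^o$ is superskew in its first two arguments,
the maps $[xy.]$ are derivations that leave the form invariant, and
\eqref{eq:OTS} holds. So $T_J^o$ is an orthosymplectic triple system
in the sense of \cite[\S6]{CE2}, and an orthogonal one if $C$ is an
algebra. It is also simple. Let $x\ne0$ be a homogeneous element of an
ideal $I$, and choose a homogeneous $y$ with $(x\vert y)\ne0$, the
form being nondegenerate. By \eqref{eq:OTS},
$(x\vert y)z+\sg yz(x\vert z)y\in I$ for all $z$, so
$x^\perp\subseteq I$. We may therefore take $x$ even, and then $z=y$
gives $y\in I$ and $I=T_J^o$.
\end{remark}

\section{The symplectic triple systems}

Now let $C$ be a Hurwitz algebra. The cross product of $J=H_3(C)$ is
the linearization of the adjoint:\footnote{This is the cross product
used in \cite{EldNew,McC}. Some signs in this formula are misprinted
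in the arXiv version of \cite[\S5]{CE2}.}
\[
x\times y=2x\circ y-t(x)y-t(y)x+\bigl(t(x)t(y)-t(x,y)\bigr)1.
\]
It is related to the Jordan triple product \cite[II.4.2]{McC} by
\begin{equation}\label{eq:V}
t(a,b)y+t(b,y)a-(a\times y)\times b
 =2\bigl(L_{a\circ b}+[L_a,L_b]\bigr)(y).
\end{equation}
Note that $x\mapsto1\times x=t(x)1-x$ is bijective.

The symplectic triple system of $J$ \cite[\S2]{EldNew} is the space
\[
T=T_J^s=k\omega^+\oplus J^+\oplus J^-\oplus k\omega^-,
\]
where $J^\pm$ are copies of $J$. We write
$\xi=\alpha\omega^++a^++b^-+\beta\omega^-$ for the element usually
denoted by
$\bigl(\begin{smallmatrix}\alpha&a\\ b&\beta\end{smallmatrix}\bigr)$.
With its coefficients reduced modulo $3$, the triple product is
$[\xi_1\xi_2\xi_3]=\gamma\omega^++c^+-(c^\sigma)^--\gamma^\sigma\omega^-$,
where
\begin{align*}
\gamma&=\bigl(t(a_1,b_2)+t(a_2,b_1)\bigr)\alpha_3
 -\alpha_1t(b_2,a_3)-\alpha_2t(b_1,a_3)+t(a_1\times a_2,a_3),\\
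c&=\bigl(t(a_1,b_2)+t(a_2,b_1)-\alpha_1\beta_2-\alpha_2\beta_1\bigr)a_3
 +\bigl(\beta_2\alpha_3-t(b_2,a_3)\bigr)a_1\\
&\quad+\bigl(\beta_1\alpha_3-t(b_1,a_3)\bigr)a_2
 +\sum_{\text{cyclic}}\bigl((a_1\times a_2)\times b_3
 -\alpha_1\,b_2\times b_3\bigr),
\end{align*}
and $\sigma$ exchanges the letters $\alpha\leftrightarrow\beta$ and
$a\leftrightarrow b$. The alternating form of $T$ will not be needed.
By \cite[Theorem 3.1]{EldNew}, the space
$\frtg(T,\der T)=\der T\oplus T$ is a Lie superalgebra with odd part
$T$, where $[d,\xi]=d(\xi)$ and $[\xi_1,\xi_2]=[\xi_1\xi_2\,.\,]$.

The grading of $J$ induces gradings of $T$ and of $\frtg(T,\der T)$,
with $\omega^\pm$ neutral. Derivations of $J$ leave $t$ and $\times$
invariant, so $d(x^\pm)=d(x)^\pm$ and $d(\omega^\pm)=0$ embed $\der J$
in $\der T$ as a graded subalgebra. For $x\in J$ consider also the
following operators, familiar from Freudenthal's model of $E_7$:
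\begin{equation}\label{eq:EFH}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 &\omega^+&y^+&y^-&\omega^-\\ \hline
E_x&0&t(x,y)\omega^+&(x\times y)^+&x^-\\
F_x&x^+&(x\times y)^-&t(x,y)\omega^-&0\\
H_x&-t(x)\omega^+&(t(x)y-x\circ y)^+&(x\circ y-t(x)y)^-&t(x)\omega^-
\end{array}
\end{equation}
Substituting in $\gamma$ and $c$, and using \eqref{eq:V} for the last
entry, we get all the brackets of odd elements:
\begin{equation}\label{eq:odd}
\begin{gathered}
[\omega^\pm,\omega^\pm]=[\omega^\pm,x^\pm]=0,\qquad
[\omega^+,\omega^-]=H_1,\\
[\omega^+,x^-]=-E_x,\qquad[\omega^-,x^+]=F_x,\\
[x^+,y^+]=E_{x\times y},\quad[x^-,y^-]=-F_{x\times y},\quad
[x^+,y^-]=[L_x,L_y]-H_{x\circ y}.
\end{gathered}
\end{equation}
In particular $E_x$, $F_x$ and $H_x=-[x^+,1^-]$ lie in $[T,T]$, and
\begin{equation}\label{eq:omega}
[\omega^+,\xi]=\beta H_1-E_b,\qquad[\omega^-,\xi]=\alpha H_1+F_a.
\end{equation}
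Give $\omega^+,J^+,J^-,\omega^-$ the integer \emph{weights}
$3,1,-1,-3$. The triple product adds weights, and $H_1$ acts as $-m$
in weight $m$.

\begin{lemma}\label{le:derT}
$\der T=[T,T]+\der J$.
\end{lemma}

\begin{proof}
Let $d\in\der T$. From $[\omega^\pm,\omega^\pm]=0$ we get
$[\omega^\pm,d(\omega^\pm)]=0$, so $d(\omega^\pm)\in k\omega^\pm+J^\pm$
by \eqref{eq:omega}. Subtracting some $F_a+E_b$, we may assume that
$d(\omega^\pm)\in k\omega^\pm$. A component of $d$ of weight $m\ne0$
then kills $\omega^\pm$, and so commutes with $H_1$. If it were
nonzero, $m$ would be an even multiple of $3$, that is, $m=\pm6$. But
an operator of weight $\pm6$ that kills $\omega^\mp$ is zero. Hence
$d$ has weight $0$.

Since $H_x(1^+)=(1\times x)^+$, we may also assume that $d(1^+)=0$.
Then $d$ commutes with $E_1=-[1^+,1^+]$, which maps
$\omega^-\mapsto1^-\mapsto-1^+$. These three vectors are thus
eigenvectors of $d$ with a common eigenvalue, which is $0$. From
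$E_1=-[\omega^+,1^-]$ we get $d(\omega^+)=0$ too.

Write $d(x^+)=\delta(x)^+$, so that $[d,H_x]=H_{\delta(x)}$. Applied
to $\omega^+$, this gives $t(\delta(x))=0$. Applied to $y^+$, it then
gives $\delta\in\der J$. Finally, $d-\delta$ kills $\omega^\pm$ and
$J^+$, hence also $J^-=[[\omega^-,1^+],J^+]$. So $d=\delta$.
\end{proof}

\begin{theorem}\label{th:symplectic}
Let $C$ be a Hurwitz algebra over any field of characteristic $3$, let
$S=\bar C$ and let $J=H_3(C)$. Then $\frg(S_{4,2},S)$ is isomorphic to
$\frtg(T_J^s,\der T_J^s)$.
\end{theorem}

\begin{proof}
Take a basis $v,w$ of $V$ with $\langle v\vert w\rangle=1$, and in
this basis let
$E=\bigl(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\bigr)$,
$F=\bigl(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\bigr)$ and
$H=\bigl(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\bigr)$. We
apply Proposition \ref{pr:criterion} with $B=B(4,2)$ and
\[
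v\diamond x=x^+,\quad w\diamond x=x^-,\quad E\diamond x=E_x,\quad
F\diamond x=F_x,\quad H\diamond x=H_x.
\]
Condition (i) is clear from \eqref{eq:EFH}.

For (ii), let $x\in J_i$ and $y\in J_j$ with $i\ne j$, and put
$z=x\circ y$ and $\Delta=[L_x,L_y]$. Then $t(x)=t(y)=t(x,y)=0$ and
$x\times y=-z$. The products in $B$, given by \eqref{eq:B}, are listed
on the left, and the corresponding brackets on the right:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll|ll}
v\cdot v=-E&w\cdot w=F&[x^+,y^+]=-E_z&[x^-,y^-]=F_z\\
\multicolumn{2}{l|}{v\cdot w=1-H}&
 \multicolumn{2}{l}{[x^+,y^-]=\Delta-H_z}\\ \hline
E\cdot v=0&E\cdot w=-v&[E_x,y^+]=0&[E_x,y^-]=-z^+\\
F\cdot v=-w&F\cdot w=0&[F_x,y^+]=-z^-&[F_x,y^-]=0\\
H\cdot v=-v&H\cdot w=w&[H_x,y^+]=-z^+&[H_x,y^-]=z^-\\ \hline
EE=0&FF=0&[E_x,E_y]=0&[F_x,F_y]=0\\
HE=E&HF=-F&[H_x,E_y]=E_z&[H_x,F_y]=-F_z\\
HH=1&EF=-1-H&[H_x,H_y]=\Delta&[E_x,F_y]=-\Delta-H_z
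\end{array}
\]
The first block of brackets is read from \eqref{eq:odd}, and the
second block and $[H_x,H_y]$ from \eqref{eq:EFH}. The other five come
from the Leibniz rule applied to $E_y=-[\omega^+,y^-]$ and
$F_y=[\omega^-,y^+]$; for instance, $[E_x,F_y]=[x^-,y^+]$. So for each
pair $(p,q)$ in the table, if $pq=\lambda1+r$ with $r\in B^0$, then
\[
[p\diamond x,q\diamond y]=\lambda\Delta+r\diamond z.
\]
As $qp=\sg pq(\lambda1-r)$, exchanging $x$ and $y$ gives the same
statement for the pair $(q,p)$. This proves (ii), because $\Delta=D_z$
when $j=i+1$.

The injectivity in (iii) can be checked weight by weight, and follows
from $E_x(\omega^-)=x^-$, $F_x(\omega^+)=x^+$ and
$(H_x+D_y)(1^+)=-x^+$ for $x,y\in J_i$. For $x=\iota_i(1)$ we have
$t(x,x)=-1$ and $x\times x=e_i$, so applying $E_x$ and $F_x$ to
$x^\pm$ yields $-\omega^\pm$ and $e_i^\pm$. Hence $\frc$ contains $T$,
and $\frtg(T,\der T)=\frc+\der J$ by Lemma \ref{le:derT}. Finally, an
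even element that centralizes $T$ is zero by definition, and an odd
one is zero by \eqref{eq:omega}.
\end{proof}

\section{Concluding remarks}

The simple Lie superalgebras $\frg(T_J^o)$ and $\frtg(T_J^s)$ of
\cite{EldNew} are built with inner derivations only. In other words,
they are the subalgebras generated by the odd parts of $\frg(J)$ and
$\frtg(T_J^s,\der T_J^s)$. Their place in the square, given by the
corollaries in \cite[\S\S4--5]{CE2}, can be read from the cores. We
use one more known fact \cite{EldI}: for a para-Hurwitz algebra $S$ in
characteristic $3$, the subspace $\sum_i\theta^i(t_{S,S})$ has
codimension $1$ in $\tri(S)$ if $\dim S=2$, and equals $\tri(S)$
otherwise.

\begin{corollary}
Let $C$ be a Hurwitz algebra over a field of characteristic $3$, let
$S=\bar C$ and let $J=H_3(C)$. The derived subalgebras of
$\frg(S_{1,2},S)$ and $\frg(S_{4,2},S)$ are isomorphic to
$\frg(T_J^o)$ and $\frtg(T_J^s)$, respectively. They have codimension
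$1$ if $\dim C=2$, and codimension $0$ otherwise.
\end{corollary}

\begin{proof}
In both theorems the core $\frc$ contains the odd part. It is also
generated by odd elements, by \eqref{eq:frame} and because $V\cdot V$
spans the even part of $B$. So $\frc$ is $\frg(T_J^o)$ or
$\frtg(T_J^s)$. By \eqref{eq:same} and Lemma \ref{le:standard}, the
core of $\frg(\bar B,S)$ is the sum of $\tri(\bar B)$,
$\sum_i\theta^i(t_{S,S})$ and the three spaces
$\iota_i(\bar B\otimes S)$. This is an ideal of the stated
codimension, so it contains the derived subalgebra. The opposite
inclusion follows from \eqref{eq:frame}.
\end{proof}

\end{document}
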